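# A Short Proof of the Generalization Error Bounds for Multiclass Sparse Linear Classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy and Abramovich bounded the misclassification excess risk and the estimation errors of multinomial logistic classifiers with sparse group Slope, group Slope and nuclear norm penalties. We give a short proof of these bounds. We keep the penalty and the curvature of the likelihood inside the supremum of the empirical process. This supremum is then controlled by the squared distance from a Gaussian matrix to a set of probability at least one half. No peeling, concentration inequality for empirical processes or sparsity equation is needed, and the proof allows smaller tuning parameters.

## 1 Introduction

When features and classes are numerous, a linear classifier can be accurate only if its matrix of coefficients has some structure. Levy and Abramovich (2023), henceforth LA, studied three such structures in multinomial logistic regression: global row-wise sparsity, double row-wise sparsity and low rank. Their main result (Theorem 2) bounds the errors of the sparse group Slope classifier under double row-wise sparsity. Their Theorems 1 and 4 are its counterparts for the other two structures.

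The proof in LA is the only one we know. It rests on a multivariate extension, developed by Abramovich, Grinshtein and Levy (2021), of the general theory of Alquier, Cottet and Lecué (2019). That theory uses concentration of localized empirical processes. To apply it, LA construct subgradients that solve a sparsity equation, and bound the Rademacher complexity of the unit ball in three further lemmas. A calibration inequality then converts Kullback–Leibler risk into misclassification risk.

For scalar responses, Chinot, Lecué and Lerasle (2020) refined the general theory, and Dedieu (2019) proceeded through cone conditions and restricted strong convexity. Li, Zhang and Yin (2023) analyzed a different sparse group Slope penalty in Gaussian linear regression.

We take a more direct route, which combines two known ideas. One is the offset symmetrization of Liang, Rakhlin and Sridharan (2015). The other comes from Gaussian regression with fixed design, where Bellec and Tsybakov (2017) and Bellec, Lecué and Tsybakov (2018) observed that a penalty needs to dominate the noise only with probability one half. If the penalty is made part of the offset, the Sudakov–Fernique inequality carries this observation over to our random-design problem. For sparse group Slope, the required domination then follows from one exponential moment and Markov's inequality.

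Section 2 fixes the model, Section 3 states the bounds, and Section 4 gives two examples concerning their constants. Section 5 concludes. The proofs are in the Appendix and use no result of LA or of the theory behind it.

## 2 Sparse multinomial logistic regression

Let $\mathbf X\in\mathbb R^d$ have bounded support $\mathcal X$. Put $D=\sup_{\mathcal X}|\mathbf x|_2$ and $V=E\mathbf X\mathbf X^T$. For $L\ge2$ let $\mathcal M=\{A\in\mathbb R^{d\times L}:A\mathbf 1=\mathbf 0\}$, and write
$$\|A\|_V=\|V^{1/2}A\|_F,\qquad \|A\|_{\mathcal X}=\sup_{\mathbf x\in\mathcal X}|A^T\mathbf x|_\infty,\qquad \psi(\theta)=\ln\sum_{l=1}^Le^{\theta_l}.$$
Given $\mathbf X=\mathbf x$, the label $Y$ has probability vector $\mathbf p(\mathbf x)=\nabla\psi(B^T\mathbf x)$. The unknown matrix $B\in\mathcal M$ has columns with $|\beta_l|_2\le R$, so $\|B\|_{\mathcal X}\le RD$.

We observe $n$ independent copies $(\mathbf X_i,Y_i)$. Let $\xi_i\in\{0,1\}^L$ be the indicator vector of $Y_i$, and let $X$ be the $n\times d$ design matrix. For a penalty norm $\|\cdot\|$, the estimator $\widehat B$ of LA minimizes
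$$J(\widetilde B)=\frac1n\sum_{i=1}^n\Big(\psi(\widetilde B^T\mathbf X_i)-\mathbf X_i^T\widetilde B\xi_i\Big)+\|\widetilde B\|$$
over $\mathcal M$. We call it *unrestricted*.

We also treat the *restricted* estimator, which minimizes $J$ over a closed set $\Theta\subset\mathcal M$ that contains $B$ and on which $\|\cdot\|_{\mathcal X}\le M$. The parameter set of the model is one such set, with $M=RD$.

The plug-in classifier is $\widehat\eta(\mathbf x)=\arg\max_l\widehat\beta_l^T\mathbf x$. Its excess risk over the Bayes classifier $\eta^*$ is $\mathcal E(\widehat\eta,\eta^*)=P(Y\ne\widehat\eta(\mathbf X))-P(Y\ne\eta^*(\mathbf X))$.

**Assumption 1.** For some $\alpha\ge0$ and all $h>0$, the two largest class probabilities satisfy $P(p_{(1)}(\mathbf X)-p_{(2)}(\mathbf X)\le h)\le c_\alpha h^\alpha$.

LA require this only for $h\le h^*$, which is equivalent after replacing $c_\alpha$ by $\max(c_\alpha,(h^*)^{-\alpha})$. The assumption always holds with $\alpha=0$.

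## 3 Main results

For each penalty we prove, with a suitable rate $s^2$, that
$$\mathcal E(\widehat\eta,\eta^*)\le(Cs^2)^{\frac{\alpha+1}{\alpha+2}},\qquad E\|\widehat B-B\|_V^2\le C_1s^2,\qquad E\|\widehat B-B\|\le C_2s^2.\tag{1}$$
LA leave the constants unspecified. Their proof takes them from the strong convexity of the Kullback–Leibler divergence, which depends on $R$, $\mathcal X$ and $L$. We state the dependence in each case, except that $C$ may always depend on $c_\alpha$.

### 3.1 Global and double row-wise sparsity

Let $\mathcal M(d_0,\mathbf m)$ consist of the $B\in\mathcal M$ whose set $\mathcal J$ of nonzero rows has at most $d_0$ elements, with at most $m_j$ nonzero entries in row $j\in\mathcal J$. Global sparsity is the case $m_j=L$.

Denote by $|A|_{(j)}$ the $j$-th largest Euclidean row norm of $A$, and by $|A|_{j(l)}$ the $l$-th largest absolute entry of row $j$. The sparse group Slope norm is
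$$\|A\|=\sum_{j=1}^d\lambda_j|A|_{(j)}+\sum_{j=1}^d\sum_{l=1}^L\kappa_l|A|_{j(l)},$$
where $\lambda_1\ge\dots\ge\lambda_d>0$ and $\kappa_1\ge\dots\ge\kappa_L\ge0$. Group Slope is the case $\kappa=0$. The design condition is that of LA.

**Assumption 2.** $V_{jj}=1$ for all $j$, and there is $\nu>0$ such that $\|A\|_V^2\ge\nu\sum_{j\le d_0}|A|_{(j)}^2$ for all $A\in\mathcal M$.

Taking $A$ with one nonzero row shows that $\nu\le1$. Also $d=E|\mathbf X|_2^2\le D^2$. Put $K=\sup_{\mathcal X}|\mathbf x|_\infty$, so that $1\le K\le D$.

**Theorem 1.** *Let $B\in\mathcal M(d_0,\mathbf m)$, let Assumptions 1–2 hold, and suppose that for all $j$*
$$\lambda_j\ge28\sqrt{\frac{\ln(2dW/j)}n},\qquad\text{where}\quad W=1+\sum_{l=1}^L\binom Ll2^{l/2}e^{-nl\kappa_l^2/28^2}.\tag{2}$$
*Then (1) holds with $s^2=S^2/\nu$, where*
$$S=\Big(\sum_{j\le d_0}\lambda_j^2\Big)^{1/2}+\Big(\sum_{j\in\mathcal J}\sum_{l\le m_j}\kappa_l^2\Big)^{1/2}.$$
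*For the unrestricted estimator the constants depend only on $R$, $D$ and $L$. For the restricted estimator, $C$, $C_1/L^2$ and $C_2/L$ depend only on $K$ and $M$.*

This contains Theorem 2 of LA. With $b=\frac{2880}7\sqrt{\pi/2}$, their conditions on the weights read
$$\kappa_L\ge\frac b{\sqrt n},\qquad\lambda_j\ge\sqrt2(1+\sqrt\pi)\,b\sqrt{\frac{Q+\ln(de/j)}n},\qquad Q=\sum_{l=1}^L\frac1l\Big(\frac{Le}l\Big)^le^{-nl\kappa_l^2/b^2}.$$
As $b^2>3\cdot28^2$, the first condition gives $n\kappa_l^2/28^2\ge n\kappa_l^2/b^2+2$. Since $2^{l/2}e^{-2l}\le1/l$, we get $W\le1+Q\le e^Q$, and (2) follows.

Their bounds have $\sum\lambda_j/\sqrt j$ and $\sum\kappa_l/\sqrt l$ in place of the Euclidean norms of the weights. These sums are at least as large, because nonincreasing $w_j\ge0$ satisfy
$$\Big(\sum_j\frac{w_j}{\sqrt j}\Big)^2\ge\sum_j\frac{w_j}{\sqrt j}\sum_{i\le j}\frac{w_i}{\sqrt i}\ge\sum_jw_j^2.$$
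Their excess risk bound also has the larger factor $\nu^{-2}$ in place of $\nu^{-1}$.

For $\kappa=0$ we have $W=(1+\sqrt2)^L$, and (2) holds whenever $\lambda_j\ge32\sqrt{(L+\ln(d/j))/n}$. This gives Theorem 1 of LA with an explicit tuning constant.

**Corollary 1.** *Let Assumptions 1–2 hold and fix $c,c'\ge56$.*

*(a) If $\lambda_j=c\sqrt{(L+\ln(d/j))/n}$ and $\kappa=0$, then (1) holds with*
$$s^2=\frac{d_0(L-1)+d_0\ln(de/d_0)}{\nu n}.$$

*(b) If $\lambda_j=c\sqrt{\ln(de/j)/n}$ and $\kappa_l=c'\sqrt{\ln(Le/l)/n}$, then (1) holds with*
$$s^2=\frac{d_0\ln(de/d_0)+\sum_{j\in\mathcal J}m_j\ln(Le/m_j)}{\nu n}.$$

*The constants are as in Theorem 1 and depend also on $c,c'$. If $n\ge2K^2\ln d$, those of the unrestricted estimator depend only on $c,c',K,L$ and the product $RD$.*

### 3.2 Low-rank sparsity

Let $\tau_1$ and $\tau_d$ be the largest and smallest eigenvalues of $V$. In this subsection $K\ge1$ is any number such that
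$$E\exp(\zeta^2/K^2)\le\exp(2/K^2)\tag{3}$$
for all $\zeta=\mathbf v^T\mathbf X/\sqrt{\tau_1}$ with $|\mathbf v|_2=1$. Since $e^y\le1+2y$ on $[0,1]$, (3) holds whenever $|\zeta|\le K$ and $E\zeta^2\le1$. Thus $K=D/\sqrt{\tau_1}$ is always admissible.

**Theorem 2.** *Let $\operatorname{rank}(B)\le r_0$ with $r_0\ge1$, let $\tau_d>0$, and let Assumption 1 hold. Take the nuclear penalty $\|A\|=\lambda\|A\|_*$ with*
$$\lambda\ge56\sqrt{\tau_1}\,\frac{\sqrt{L-1}+\sqrt d}{\sqrt n}.$$
*Then (1) holds with $s^2=2r_0\lambda^2/\tau_d$. For the unrestricted estimator the constants depend only on $RD$, $D/\sqrt{\tau_1}$ and $L$. For the restricted estimator, $C$, $C_1/L^2$ and $C_2/L$ depend only on $K$ and $M$.*

For $\lambda$ of the displayed order, $s^2\asymp\frac{\tau_1}{\tau_d}\frac{r_0(L-1+d)}n$. This is Theorem 4 of LA, with its last bound read in the penalty norm $\lambda\|\cdot\|_*$, as in their proof.

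## 4 Examples

Two examples, not used in the proofs, show that the dependence of $C_1$ and $C_2$ on $L$ and $D$ in Theorem 1 cannot be dropped. We take $\kappa=0$. The weights $\kappa_l$ of Corollary 1(b) lead to the same conclusions.

**The number of classes.** Let $d=1$, $\mathbf X\equiv1$, $L$ even, $n=L^2$ and $\lambda_1=32/\sqrt L$. Let $B$ have equally many entries $1$ and $-1$. The gradient of the empirical loss at zero is $\mathbf 1/L-\bar\xi$, and its expected squared norm is at most $1/L+1/n$. Hence $\widehat B=0$ with probability at least $1/2$.

Now $\|B\|_V^2=L$ and $\|B\|=32$, whereas $s^2=32^2/L$. So $C_1\gtrsim L^2$ and $C_2\gtrsim L$, with or without restriction to the parameter set. The powers of $L$ in Theorem 1 are therefore exact.

**The radius of the support.** Let $L=2$, let $d_0=d$ be a multiple of 6, and let $B=(\mathbf b,-\mathbf b)$ with $\mathbf b=d^{-1/2}(1,1,-2,\dots,1,1,-2)^T$. Generate $\sigma\in\{\pm1\}^d$ by pairing the coordinates at random and giving each pair opposite random signs. Let $\mathbf X=\mathbf 1$ with probability $1/d$. Otherwise let $\mathbf X$ be $\sigma$ conditioned on $|\mathbf b^T\sigma|\le8$.

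Unit vectors $\mathbf v\perp\mathbf 1$ satisfy $E(\mathbf v^T\sigma)^2\ge1$ and $E(\mathbf v^T\sigma)^4\le12$. The discarded event thus has probability at most $3/256$, and Cauchy–Schwarz gives $V\succeq I/2$. With $\lambda_j=6\sqrt2/d$ we get $s^2\le144/d$, and (2) holds for large $n$.

Replacing $\mathbf b$ by $\mathbf b-\mathbf 1/\sqrt d$ lowers the penalty by $4/\sqrt d$ and raises the expected loss by at most $2/\sqrt d$. Since $B$ minimizes the expected loss, the minimizer $B'$ of $EJ$ satisfies $\|B'\|\le\|B\|-2/\sqrt d$. Hence $\|B'-B\|\ge2/\sqrt d$, and by Cauchy–Schwarz $\|B'-B\|_V^2\ge1/36$.

By strict convexity of $EJ$, the unrestricted estimator tends to $B'$ as $n\to\infty$. So $C_1\gtrsim d=D^2$ and $C_2\gtrsim D$, although $K=1$, $R=\sqrt2$ and $\|B\|_{\mathcal X}\le8$.

## 5 Concluding remarks

The proof uses only two properties of the penalty, (C1) and (C2) below. Other types of sparsity can be treated by checking these two properties. We have not revisited the minimax lower bound of LA, which is already a brief reduction to earlier results.

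The argument also avoids three delicate steps of the original proof. It does not use a global quadratic lower bound on the Kullback–Leibler divergence, which grows only linearly at infinity. It does not treat the rows of $X^TG$, for Gaussian $G$, as independent. Finally, it allows the column norms of $X$ to exceed $\sqrt n$, which is where $K$ enters.

## Appendix A. Proofs of the upper bounds

We use two classical Gaussian inequalities.

**(G1)** If Gaussian vectors $U,U'$ have equal means and $\operatorname{Var}(U_a-U_b)\le\operatorname{Var}(U'_a-U'_b)$ for all $a,b$, then $E\max_aU_a\le E\max_aU'_a$. This form of the Sudakov–Fernique inequality is due to Vitale (2000); see also Chatterjee (2005).

**(G2)** If a closed set has standard Gaussian measure at least $1/2$, then the distance $r$ from a standard Gaussian vector to it satisfies $P(r>y)\le e^{-y^2/2}$ for $y\ge0$ (Boucheron, Lugosi and Massart, 2013, Section 10.4).

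### A.1 Upper bounds for a general penalty

Let $G$ be an $n\times L$ matrix of independent standard normal variables, independent of the sample. Suppose that $\|B\|_{\mathcal X}\le M$, and that for some $K,N\ge1$ and $s\ge\sqrt{\ln(eN)/n}$ the penalty has the following properties.

**(C1)** $\|B+A\|-\|B\|\ge\|A\|-2s\|A\|_V$ for all $A\in\mathcal M$.

**(C2)** There is an event $\Omega$, determined by $X$, with $P(\Omega^c)\le Ne^{-n/K^2}$, on which the set
$$\mathcal K=\{Z\in\mathbb R^{n\times L}:\langle Z,XA\rangle\le n\|A\|/8\ \text{ for all }A\in\mathcal M\}$$
has standard Gaussian measure at least $1/2$.

Call $n$ *large* if $n\ge2K^2\ln N$. Put $\omega=n^{-1/2}$ if $n$ is large, and $\omega=\sqrt{\ln(eN)/n}$ otherwise.

**Theorem 3.** *Under (C1), (C2) and Assumption 1, the bounds (1) hold. For the restricted estimator, $C$, $C_1/L^2$ and $C_2/L$ depend only on $K$ and $M$. For the unrestricted estimator the constants depend only on $K,M,L$ and any number $H$ such that*
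$$A\in\mathcal M,\quad\|A\|\le4\|B\|+\omega\quad\Longrightarrow\quad\|A\|_{\mathcal X}\le H.\tag{4}$$

Write $Pf$ and $P_nf$ for population and sample means. For $A\in\mathcal M$, with $\theta=B^T\mathbf x$ and $\mathbf u=A^T\mathbf x$, define
$$k_A=\psi(\theta+\mathbf u)-\psi(\theta)-\mathbf p^T\mathbf u,\qquad g_A=\tfrac12k_A-(\xi-\mathbf p)^T\mathbf u.$$
Given a set $\mathcal A\subset\mathcal M$ that contains $0$ and on which $\|A\|_{\mathcal X}\le H$, put
$$F=\sup_{A\in\mathcal A}\Big\{(P-P_n)g_A-\tfrac14(P+P_n)k_A-\tfrac12\|A\|\Big\},\qquad\mu=\frac{e^{-2M}}{2L(1+H)}.$$

**Lemma 1.** *For $A\in\mathcal A$ and $\mathbf x\in\mathcal X$ we have $k_A\ge\mu|\mathbf u|_2^2$. Under (C2), for all $t\ge0$,*
$$E(F-t)_+\le\frac{16}{\mu n}e^{-\mu nt/16}+\frac4\mu P(\Omega^c).$$

**Proof of Theorem 3.** *Estimation errors.* We have $Pg_A=\frac12Pk_A$ and
$$J(B+A)-J(B)=P_n\big(g_A+\tfrac12k_A\big)+\|B+A\|-\|B\|.$$
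Hence every $A\in\mathcal A$ with $J(B+A)\le J(B)$ satisfies
$$F\ge\frac\mu4\|A\|_V^2+\|B+A\|-\|B\|-\frac12\|A\|.\tag{5}$$
By (C1) and $2sy\le\mu y^2/8+8s^2/\mu$, it follows that
$$\frac\mu8\|A\|_V^2+\frac12\|A\|\le F+\frac{8s^2}\mu.$$

If $n$ is large, then $P(\Omega^c)\le e^{-n/(2K^2)}\le2K^2/n$. If not, then $2K^2s^2>1$. In both cases $P(\Omega^c)\le2K^2s^2$, so Lemma 1 with $t=0$ gives $EF\le24K^2s^2/\mu$. Thus any random $A\in\mathcal A$ with $J(B+A)\le J(B)$ obeys
$$E\|A\|_V^2\le256K^2s^2/\mu^2,\qquad E\|A\|\le64K^2s^2/\mu.\tag{6}$$
Taking $\mathcal A=\Theta-B$ and $H=2M$ proves the last two bounds in (1) for the restricted estimator.

*Removing the restriction.* Let $\widehat A=\widehat B-B$, $\rho=4\|B\|+\omega$ and $\mathcal A=\{A\in\mathcal M:\|A\|\le\rho\}$. The bounds (6) apply to $\widehat A\,I\{\|\widehat A\|\le\rho\}$, so only the event $\Lambda=\{\|\widehat A\|>\rho\}$ remains. Below, $C'$ denotes constants depending on $K,M,L,H$.

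The loss is nonnegative, so $\|\widehat B\|\le J(0)=\ln L$. On $\Lambda$ we also have $\|B\|\le\|\widehat A\|/4$. Therefore, using (4),
$$\|\widehat A\|\le2\ln L,\qquad\|\widehat A\|_V^2\le LH^2\|\widehat A\|^2/\rho^2\le C'/\omega^2\qquad\text{on }\Lambda.$$
If $n$ is not large, then $s^2\ge\omega^2>1/(2K^2)$, and both quantities are at most $C's^2$.

If $n$ is large, both are at most $C'n$. On $\Lambda$, convexity of $J$ lets us apply (5) to $A=\rho\widehat A/\|\widehat A\|$, a device used by van de Geer (2008). This gives $F\ge\rho/2-2\|B\|=\omega/2$. By Lemma 1,
$$P(\Lambda)\le\frac4\omega E\Big(F-\frac\omega4\Big)_+\le\frac{64}{\mu\sqrt n}e^{-\mu\sqrt n/64}+\frac{16\sqrt n}\mu e^{-n/(2K^2)}\le\frac{C'}{n^2}.$$
So $\Lambda$ contributes at most $C'/n\le C's^2$ to each expectation.

*Excess risk.* We use the usual margin argument for plug-in rules (Audibert and Tsybakov, 2007). At a point $\mathbf x$ let $a=\eta^*(\mathbf x)$, $b=\widehat\eta(\mathbf x)$, $\mathbf u=(\widehat B-B)^T\mathbf x$ and $\Delta=p_a-p_b$. Since $\theta_b+u_b\ge\theta_a+u_a$,
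$$0\le\Delta=p_a(1-e^{\theta_b-\theta_a})\le p_a(\theta_a-\theta_b)\le p_a(u_b-u_a)\le\sqrt2\,e^{2M}|\mathbf u|_2/L.$$
Thus $E\Delta^2\le2e^{4M}C_1s^2/L^2$.

Either $\Delta=0$ or $\Delta\ge p_{(1)}-p_{(2)}$. Splitting according to whether $\Delta\le h$, we obtain
$$\mathcal E(\widehat\eta,\eta^*)=E\Delta\le c_\alpha h^{1+\alpha}+E\Delta^2/h.$$
The choice $h=(E\Delta^2)^{1/(\alpha+2)}$ proves the first bound in (1), with $C=2(1+c_\alpha)^2e^{4M}C_1/L^2$. ∎

To check (C2) we use the following consequence of Markov's inequality. If $\zeta_1,\dots,\zeta_n$ are independent and satisfy (3), then
$$P\Big(\sum_i\zeta_i^2>3n\Big)\le e^{-3n/K^2}e^{2n/K^2}=e^{-n/K^2}.\tag{7}$$

### A.2 Proof of Theorem 1

We apply Theorem 3 with $N=d$ and $s=S/\sqrt\nu$. By (2), $\omega\le\sqrt{\ln(ed)/n}\le\lambda_1\le s$.

*Condition (C1).* For nonincreasing weights $w_i\ge0$, the sum $|a|_w=\sum_iw_i|a|_{(i)}$ is the maximum over all assignments of weights to coordinates. Let $b$ vanish outside a set of $m$ coordinates. As in Bellec, Lecué and Tsybakov (2018), assign the first $m$ weights to this set in decreasing order of $|b_i|$. Assign the others to its complement in decreasing order of $|a_i|$. This gives
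$$|b+a|_w\ge|b|_w-\sum_{i\le m}w_i|a|_{(i)}+\sum_{i>m}w_i|a|_{(i)}=|b|_w+|a|_w-2\sum_{i\le m}w_i|a|_{(i)}.$$
The coordinates here may be vectors. Apply the inequality to the rows, and then within each row. By Cauchy–Schwarz and Assumption 2,
$$\|B\|+\|A\|-\|B+A\|\le2\sum_{j\le d_0}\lambda_j|A|_{(j)}+2\sum_{j\in\mathcal J}\sum_{l\le m_j}\kappa_l|A|_{j(l)}\le2S\Big(\sum_{j\le d_0}|A|_{(j)}^2\Big)^{1/2}\le2s\|A\|_V.$$

*Condition (C2).* We need the following lemma.

**Lemma 2.** *Assume (2), and let $\mathbf z_1,\dots,\mathbf z_d$ be $N(0,I_L)$ vectors with arbitrary dependence. With probability at least $1/2$,*
$$\sum_j|\langle\mathbf z_j,A_{j\cdot}\rangle|\le\sqrt n\,\|A\|/14\qquad\text{for all }A.$$

Let $\Omega=\{\max_j|X_{\cdot j}|_2^2\le3n\}$. Each feature is bounded by $K$ and has second moment one, so it satisfies (3). By (7), $P(\Omega^c)\le de^{-n/K^2}$.

Given $X$, the $j$-th row of $X^TG$ equals $|X_{\cdot j}|_2\mathbf z_j$ with $\mathbf z_j\sim N(0,I_L)$. On $\Omega$, Lemma 2 shows that with probability at least $1/2$,
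$$\langle G,XA\rangle\le\sqrt3\,n\|A\|/14\le n\|A\|/8\qquad\text{for all }A.$$

*The constant $H$.* We have $\|A\|\ge(\lambda_1+\kappa_1)\max_{j,l}|A_{jl}|$ and $\|B\|\le(\lambda_1+\kappa_1)L\sqrt dR$. As $\omega\le\lambda_1$, the entries of any $A$ in (4) are at most $4L\sqrt dR+1$ in absolute value. Since $d\le D^2$, we may take $H=D^2(4LRD+1)$ and $M=RD$. ∎

**Proof of Corollary 1.** For (a), condition (2) was checked in Section 3.1. In (b), the $l$-th summand of $W$ is at most $2^{l/2}(Le/l)^{-3l}\le(\sqrt2e^{-3})^l$. Hence $2W\le e$, and (2) holds. The rates follow from $\sum_{j\le m}\ln(y/j)\le m\ln(ey/m)$.

The same inequality and Cauchy–Schwarz give $\|B\|\le\sqrt2(c+c')LRD/\sqrt n$. Also $\|A\|_{\mathcal X}\le K\|A\|/\lambda_d\le K\sqrt n\|A\|$. So for large $n$, (4) holds with $H=K(6(c+c')LRD+1)$. ∎

### A.3 Proof of Theorem 2

We apply Theorem 3 with $N=5^d$, noting that $\ln(eN)/n\le3d/n\le s^2$.

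*Condition (C1).* We use the decomposition of Recht, Fazel and Parrilo (2010). Let $\Pi_1,\Pi_2$ project onto the column and row spaces of $B$. Put $A_2=(I-\Pi_1)A(I-\Pi_2)$ and $A_1=A-A_2$. Then $\|B+A_2\|_*=\|B\|_*+\|A_2\|_*$, $\operatorname{rank}(A_1)\le2r_0$ and $\|A_1\|_F\le\|A\|_F$. Hence
$$\|B+A\|_*-\|B\|_*\ge\|A\|_*-2\|A_1\|_*\ge\|A\|_*-2\sqrt{2r_0/\tau_d}\,\|A\|_V.$$

*Condition (C2).* We use two standard facts (Vershynin, 2012, Lemmas 5.2–5.3 and Theorem 5.32). First, there is a set $\mathcal N$ of at most $5^d$ unit vectors such that $\|X\|_{op}\le2\max_{\mathbf v\in\mathcal N}|X\mathbf v|_2$ for every $X$. Second, a standard Gaussian $p\times q$ matrix has expected operator norm at most $\sqrt p+\sqrt q$.

By the first fact and (7), the event $\Omega=\{\|X\|_{op}\le2\sqrt{3n\tau_1}\}$ has the required probability. Let $\Pi$ project onto the column space of $X$, and $\Pi'$ onto $\mathbf 1^\perp$. By the second fact and Markov's inequality, $\|\Pi G\Pi'\|_{op}\le2(\sqrt d+\sqrt{L-1})$ with conditional probability at least $1/2$. When both events occur, every $A\in\mathcal M$ satisfies
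$$\langle G,XA\rangle=\langle\Pi G\Pi',XA\rangle\le4\sqrt{3n\tau_1}\,(\sqrt d+\sqrt{L-1})\|A\|_*\le n\lambda\|A\|_*/8.$$

Finally, $\|A\|_{\mathcal X}\le D\|A\|_*$, $\|B\|_*\le LR$ and $\omega/\lambda\le1/\sqrt{\tau_1}$. So (4) holds with $H=4LRD+D/\sqrt{\tau_1}$. ∎

## Appendix B. Proofs of lemmas

### B.1 Proof of Lemma 1

*Curvature* (compare Bach, 2010). For $0\le y\le1$, the probability vector $\mathbf q=\nabla\psi(\theta+y\mathbf u)$ has entries
$$q_l\ge p_le^{-2Hy}\ge e^{-2M}(1-y)^{2H}/L.$$
Since $\mathbf u\perp\mathbf 1$,
$$\mathbf u^T\nabla^2\psi(\theta+y\mathbf u)\,\mathbf u=\min_c\sum_lq_l(u_l-c)^2\ge|\mathbf u|_2^2\min_lq_l.$$
Multiplying by $1-y$ and integrating over $[0,1]$ gives $k_A\ge\mu|\mathbf u|_2^2$.

*Symmetrization.* Put $\phi_A=\frac14k_A+\frac14\|A\|+\frac t2I\{A\ne0\}$. As $0\in\mathcal A$,
$$(F-t)_+=\sup_{\mathcal A}\{(P-P_n)g_A-(P+P_n)\phi_A\}.$$
By Jensen's inequality, replacing $P$ by the mean $P_n'$ of an independent sample can only increase the expectation. Exchanging the $i$-th observations of the two samples changes the sign of the $i$-th term of $(P_n'-P_n)g_A$ and leaves $(P_n'+P_n)\phi_A$ unchanged. We may therefore insert independent random signs $\sigma_i$ and separate the two samples:
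$$E(F-t)_+\le2E\,T,\qquad T=E_\sigma\sup_{\mathcal A}\Big\{\frac1n\sum_i\sigma_ig_A(\mathbf X_i,\xi_i)-P_n\phi_A\Big\}.$$

As a function of $\mathbf u$, $g_A$ vanishes at zero and has gradient $\frac12(\nabla\psi(\theta+\mathbf u)+\mathbf p)-\xi$. This is a difference of two probability vectors, so $g_A$ is $\sqrt2$-Lipschitz in $\mathbf u$. In particular, for every sample,
$$T\le\sup_y(\sqrt2y-\mu y^2/4)=2/\mu.$$
Thus $\Omega^c$ contributes at most $4P(\Omega^c)/\mu$ to $2E\,T$.

*Gaussian comparison.* Fix a sample in $\Omega$. Write independent standard normal variables as $\gamma_i=\sigma_i|\gamma_i|$, where $E|\gamma_i|=\sqrt{2/\pi}$. By Jensen's inequality, replacing $\sigma_i$ by $\sqrt{\pi/2}\,\gamma_i$ can only increase $T$.

By the Lipschitz property, the increment of the resulting process between $A$ and $A'$ has variance at most $\pi\|X(A-A')\|_F^2/n^2$. We compare it with $\frac2n\langle G,XA\rangle$, as in Bartlett and Mendelson (2002), but retain the means $-P_n\phi_A$. Both processes are continuous in $A\ne0$, so (G1) extends from finite subsets to $\mathcal A$ by monotone convergence. Together with the curvature bound, it gives
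$$T\le E_G\sup_{\mathcal A}\Big\{\frac2n\langle G,XA\rangle-\frac14\|A\|-\frac\mu{4n}\|XA\|_F^2-\frac t2I\{A\ne0\}\Big\}.$$

Let $r$ be the Frobenius distance from $G$ to $\mathcal K$. Then $\langle G,XA\rangle\le n\|A\|/8+r\|XA\|_F$, and the penalty cancels. Since $\sup_y(2ry-\mu y^2/4)=4r^2/\mu$, (G2) yields
$$2T\le E_G\Big(\frac{8r^2}{\mu n}-t\Big)_+\le\int_t^\infty e^{-\mu ny/16}\,dy=\frac{16}{\mu n}e^{-\mu nt/16}.\qquad∎$$

### B.2 Proof of Lemma 2

Put $t_l=\sqrt n\,\kappa_l/14$. Following LA, we threshold each vector and set $\delta(\mathbf z)^2=\sum_l(|z|_{(l)}-t_l)_+^2$. By rearrangement and Cauchy–Schwarz,
$$|\langle\mathbf z,\mathbf a\rangle|\le\sum_lt_l|a|_{(l)}+\delta(\mathbf z)|\mathbf a|_2.\tag{8}$$
If $\delta(\mathbf z)>0$, let $m$ be the last index with $|z|_{(m)}>t_m$. For $l\le m$ we have $t_l\ge t_m$ and $|z|_{(l)}>t_m$, so $\delta(\mathbf z)^2\le\sum_{l\le m}(|z|_{(l)}^2-t_m^2)$. In all cases, therefore,
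$$e^{\delta(\mathbf z)^2/4}\le1+\sum_{\emptyset\ne\mathcal I\subseteq\{1,\dots,L\}}\ \prod_{l\in\mathcal I}e^{(z_l^2-t_{|\mathcal I|}^2)/4}.$$
For $\mathbf z\sim N(0,I_L)$ we have $Ee^{z_l^2/4}=\sqrt2$, so the right-hand side has expectation exactly $W$.

By Markov's inequality, $\sum_je^{\delta(\mathbf z_j)^2/4}\le2dW$ with probability at least $1/2$. On this event the $j$-th largest of the $\delta(\mathbf z_i)$ satisfies $je^{\delta_{(j)}^2/4}\le2dW$. By (2),
$$\delta_{(j)}\le2\sqrt{\ln(2dW/j)}\le\sqrt n\,\lambda_j/14.$$
Summing (8) over the rows of $A$ and rearranging once more proves the lemma. ∎
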